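# Embedded triply periodic minimal surfaces of every genus at least six, joining Scherk-type surfaces to surfaces with planar ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simões and Ramos Batista found a family of embedded triply periodic minimal surfaces of genus 7 joining Scherk's doubly periodic surface to a Hoffman–Wohlgemuth surface. We construct such families in every genus $g\ge6$, two in each odd genus. Each joins a doubly periodic Scherk surface, in general with handles, to an embedded singly periodic surface of genus $g-2$ with two planar ends. We also treat higher dihedral symmetry. The period problems have arbitrarily large dimension and are solved by degree theory.

## 1. Introduction

**Known results.** Ramos Batista [RB] constructed a family of embedded triply periodic minimal surfaces of genus 5. Its limits are Scherk's doubly periodic surface and the Callahan–Hoffman–Meeks surface [CHM]. By solving a two-dimensional period problem, Simões and Ramos Batista [SR1] obtained a family of genus 7 whose limits are Scherk's surface and the Hoffman–Wohlgemuth surface of genus 5. I know of no existence proof for such a family in any other genus.

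Related surfaces of high genus have been constructed separately:

- Weber and Wolf [WW], extending Karcher's genus one example, added any number of handles to Scherk's surface.
- Weber [W] constructed singly periodic surfaces with planar ends and arbitrarily high genus. To my knowledge his method does not give embeddedness. Some of our singly periodic limits may coincide with his surfaces.
- Traizet [T] constructed embedded triply periodic surfaces of arbitrarily high genus near a foliation by planes.

Below, convergence means smooth convergence with multiplicity one on compact subsets of $\mathbb R^3$.

**Theorem 1.** *Let $N\ge2$ and $\varepsilon=\pm1$. There is a continuous family $M_\lambda$, $0<\lambda<1$, of properly embedded triply periodic minimal surfaces with the following properties.*

*(a) The quotient of $M_\lambda$ by its full translation group has genus $N+4$.*

*(b) $M_\lambda$ is generated from a disc in a rectangular box by reflections in the faces of the box. If $N$ is odd, the box has a square base and the disc contains a horizontal diagonal at mid-height.*

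*(c) As $\lambda\to0$, $M_\lambda$ converges to a properly embedded singly periodic minimal surface $M_0$. Its quotient by a vertical translation has genus $N+2$ and two planar ends.*

*(d) As $\lambda\to1$, $M_\lambda$ converges to a properly embedded doubly periodic minimal surface. Its quotient has four Scherk ends, the upper pair orthogonal to the lower pair. Its genus is $(N-2)/2$ for even $N$ and $(N-2+\varepsilon)/2$ for odd $N$.*

**Theorem 2.** *Let $k\ge3$, let $N\ge3$ be odd, and let $\varepsilon=\pm1$. There is a properly embedded singly periodic minimal surface with $k$ vertical mirror planes whose quotient by a vertical translation has genus $(k-1)(N+1)+1$ and two planar ends. For $k=3$ it is the limit of a continuous family of embedded triply periodic minimal surfaces of genus $2N+5$ with hexagonal lattice.*

*For odd $N$, here and in Theorem 1(c), the two signs give surfaces that are not similar.*

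The main theorem of [SR1] is the case $(N,\varepsilon)=(3,-1)$ of Theorem 1. To my knowledge all the other families are new. I do not prove uniqueness of any of the surfaces.

The singly periodic surfaces with $(N,\varepsilon)=(3,+1)$ have the genus, ends and symmetries of the Hoffman–Wohlgemuth surfaces, but differ from them. This contradicts one of the non-existence claims in the arXiv version of [SR2]. Section 7 gives an independent check of this point.

**Method.** We use a Leray–Schauder type continuation. A maximum principle confines the fundamental disc to a prism, and this prevents handles from collapsing (§3). Section 4 treats tall prisms. The degree is computed by a homotopy to an affine problem (§5). The complete surfaces are assembled in §6.

## 2. The Weierstrass data

Fix $k\ge2$, $N\ge2$ and $\varepsilon=\pm1$. Theorem 1 corresponds to $k=2$. Put
$$\delta=\frac\pi2-\frac\pi{2k},\qquad \kappa=\frac{2\delta}\pi=1-\frac1k,\qquad \varepsilon_j=(-1)^{N-j}\varepsilon .$$
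Let $\beta=\pi/4$ if $k=2$, and $\beta=0$ if $k\ge3$.

A *configuration* consists of numbers
$$H>0,\qquad -H=t_0\le t_1\le\dots\le t_N\le t_{N+1}=H,\qquad -H\le s_-\le s_+\le H .$$
It is *regular* if $t_0<t_1<\dots<t_{N+1}$. Put $I_j=(t_j,t_{j+1})$ and $s_0=(s_-+s_+)/2$. Define step functions
$$\theta_R=-\varepsilon_j\delta\ \text{ on } I_j,\qquad 
\theta_L=\begin{cases}\pi-\delta&\text{on }(-H,s_-),\\ \beta&\text{on }(s_-,s_0),\\ -\beta&\text{on }(s_0,s_+),\\ \delta-\pi&\text{on }(s_+,H).\end{cases}$$
Extend them to $\mathbb R$ by even reflection in $\pm H$, and set
$$m(t)=-\int_t^H(\theta_R-\theta_L).$$
Then $|m'|\le\pi$.

We work in the strip $w=u+it$, $0\le u\le1$. A *jump point* is a point $z=i\tau$ where $\theta_L$ jumps, or a point $z=1+i\tau$ where $\theta_R$ jumps. Let $J$ be the value above minus the value below. Put $c_z=J/\pi$ on the left and $c_z=-J/\pi$ on the right. On the right the $c_z$ are alternately $\pm\kappa$, and $c_{1+it_j}=\varepsilon_j\kappa$ for a regular configuration.

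Let $E(w,z)=1-e^{\pm i\pi(w-z)}$, where the sign is that of $\operatorname{Im}(w-z)$. Using principal powers, define
$$G(w)=e^{\varphi-i\theta}=\exp\Big(m(t)-i\big[(1-u)\theta_L(t)+u\theta_R(t)\big]\Big)\prod_zE(w,z)^{-c_z}.\tag{1}$$

The product converges geometrically, and all factors are holomorphic between the heights of the jump points. Across the height of $z$, $\log E(w,z)$ jumps by $-i\pi(1-u)$ if $z$ is on the left and by $i\pi u$ if $z$ is on the right. This cancels the jump of the first factor, so $\log G$ is holomorphic in the open strip.

Thus $\theta$ is the bounded harmonic function with boundary values $\theta_L,\theta_R$, and it is even about $t=\pm H$. Near a jump point, $G$ is $(w-z)^{-c_z}$ times a nonvanishing holomorphic function. The $c_z$ are odd under reflection in $t=\pm H$, so
$$\varphi(u,H)=0,\qquad\varphi(u,-H)=m(-H).$$

On $R=[0,1]\times[-H,H]$ define $X=(Z,t)\in\mathbb C\times\mathbb R$ by $dZ=\frac12(G^{-1}dw+\overline{G\,dw})$ and $Z(1+it_1)=0$. Then
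$$Z_u=\cosh\varphi\;e^{i\theta},\qquad Z_t=-i\sinh\varphi\;e^{i\theta}.\tag2$$
So $X$ is a conformal minimal immersion away from the jump points. It is continuous at each jump point with $|c_z|<1$. The only other case is $z=is_0$ when $s_-=s_+$. There $c_z=-1-1/k$, and we remove this point from $R$.

**The equations.** Put $x_\pm=\operatorname{Re}(e^{\mp i\delta}Z)$ and $Y(t)=\int_{t_1}^t\sinh\varphi(1,\tau)\,d\tau$. Define
$$F_0=m(-H),\qquad F_j=Y(t_{j+1})-Y(t_j)\quad(1\le j<N),\qquad \Pi_\pm=x_\pm(\pm iH),$$
and $F=(F_0,\dots,F_{N-1})$. A configuration is *admissible* if $F=0$ and $\Pi_\pm\le0$. A *solution* is a regular configuration with $F=0$ and $\Pi_\pm=0$.

If $F=0$, then $Z(1+it)=-ie^{i\theta_R(t)}Y(t)$. Hence, on the right side of $R$,
$$(x_+,x_-)=\begin{cases}(0,\ Y\sin2\delta)&\text{where }\theta_R=\delta,\\(-Y\sin2\delta,\ 0)&\text{where }\theta_R=-\delta.\end{cases}\tag3$$

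**The flip.** The *flip* replaces $\theta(u,t)$ by $-\theta(u,-t)$. It gives a configuration with the same $N$, with $\varepsilon$ replaced by $\varepsilon_1$. When $F=0$, it replaces $\varphi(u,t)$ by $\varphi(u,-t)$ and $Z(u,t)$ by $\overline{Z(u,-t)}$. It therefore exchanges $\Pi_+$ and $\Pi_-$ and preserves admissibility.

For odd $N$, a configuration is *symmetric* if $t_{N+1-j}=-t_j$ and $s_-=-s_+$.

**Basic estimates.** Constants depend only on $k$, $N$ and a positive lower bound for $H$. Let $\Gamma(t)=-\log(1-e^{-\pi|t|})$. For $|t|\le H$, (1) gives
$$\varphi(1,t)=m(t)+\sum_{z=1+i\tau}c_z\Gamma(t-\tau)+O(1).\tag4$$
The terms with $\tau<t$ and those with $\tau>t$ form two alternating series with decreasing terms, and their leading terms have opposite signs. With $d(t)=\min_{1\le j\le N}|t-t_j|$, it follows that
$$e^{|\varphi(1,t)-m(t)|}\le C\big(1+d(t)^{-\kappa}\big).\tag5$$
If $t$ is at distance at least $r\ge1$ from $t_1,\dots,t_N,s_\pm,s_0$, then (1) also gives
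$$|\varphi(1,t)-m(t)|\le Ce^{-\pi r}.\tag6$$
Finally, by (2),
$$\Pi_\pm=x_\pm(1\pm iH)-\cosh m(\pm H)\int_0^1\cos\big(\theta(u,\pm H)\mp\delta\big)\,du.\tag7$$

Since $\kappa<1$, (5) gives uniform integrability. Hence $Y$, $F$ and $\Pi_\pm$ are continuous on the space of all configurations, including irregular ones and those with $s_-=s_+$.

## 3. Maximum principle and compactness

The jump points cut the vertical sides of $R$ into closed *edges*. Label each edge by the unit vector $\nu=e^{i\theta_R}$ on the right, or $\nu=-e^{i\theta_L}$ on the left. By (2), the outward derivative of $Z$ on a $\nu$-edge is $\cosh\varphi\cdot\nu$. The possible labels are $e^{\pm i\delta}$ and $-e^{\pm i\beta}$. Distinct labels have nonpositive inner product.

**Lemma 1.** *Suppose $F_0=0$. For each possible label $\nu$, the function $\langle Z,\nu\rangle$ is constant on each $\nu$-edge and has no local maximum in $R$ outside the $\nu$-edges.*

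*Proof.* The first claim follows from (2). The function is harmonic, and it is nonconstant because $\theta$ is nonconstant. It extends harmonically by even reflection across $t=\pm H$, where $Z_t=0$.

On edges with other labels its outward derivative is nonpositive. So its even reflection across a vertical side is subharmonic near every point not on a $\nu$-edge. This includes jump points, which are removable by continuity. The strong maximum principle finishes the proof. ∎

**Lemma 2.** *Let $F=0$. The configuration need not be regular.*

*(a) If $s_+=H$, then $\Pi_+<0$. If $s_-=-H$, then $\Pi_-<0$.*

*(b) If the configuration is admissible, then $x_\pm\le0$ on $R$, and $\theta_R(t)Y(t)<0$ at every $t\in[-H,H]$ where $\theta_R$ does not jump.*

*Proof.* We first check that $x_+$ attains its maximum. This is clear unless $s_-=s_+$. In that case $F_0=0$ forces $|s_0|<H$, and near $z=is_0$ we have
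$$Z\sim-c\,(w-z)^{-1/k},\qquad c>0.\tag8$$
Thus $x_+\to-\infty$ as $w\to z$ with $t\le s_0$. For $w$ near $z$ with $t\ge s_0$, we have $\varphi<0$ and $\delta-\pi\le\theta\le\delta$, so $\partial_tx_+=\sinh\varphi\,\sin(\theta-\delta)\ge0$. The supremum is therefore attained away from $z$.

By Lemma 1, the maximum is attained only on $e^{i\delta}$-edges. These are the right edges with $\theta_R=\delta$, where $x_+=0$, and, if $s_+<H$, the top left edge, where $x_+=\Pi_+$. The claims follow from this, (3) and the flip. ∎

**Lemma 3.** *Consider a sequence of regular configurations with $H$ bounded away from $0$. Let $1\le p<q\le N$ with $q-p$ even. Suppose that $t_q-t_p\to0$, that $|I_{p-1}|$ and $|I_q|$ are bounded away from $0$, and that $\varepsilon_pm(t_p)$ is bounded below. Then the mean of $\varepsilon_p\sinh\varphi(1,\cdot)$ over the longest of $I_p,\dots,I_{q-1}$ tends to $+\infty$.*

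*Proof.* Let $\ell$ be the length of that interval. On it, (4) gives
$$\varepsilon_p\varphi(1,t)=\varepsilon_pm(t_p)+\kappa\log\frac1\ell+\kappa\sum_{j=p}^q(-1)^{j-p}\log\frac{N\ell}{|t-t_j|}+O(1).$$
By alternation, the sum has absolute value at most $\log(N\ell/d(t))$. The means of $(N\ell/d)^{\pm\kappa}$ over the interval are positive constants independent of $\ell$. So the mean of $e^{\varepsilon_p\varphi}$ tends to $\infty$ and that of $e^{-\varepsilon_p\varphi}$ tends to $0$. ∎

**Lemma 4.** *The regular admissible configurations with $H$ in a compact subset of $(0,\infty)$ form a compact set.*

*Proof.* A limit of such configurations is admissible and has $Y(t_j)=0$ for $1\le j\le N$. By Lemma 2(b), each of these $t_j$ is a jump of the limiting $\theta_R$. Hence $t_j\ne\pm H$, and each maximal group of coinciding $t_j$ has an odd number of members. Lemma 3 and $F=0$ exclude groups of three or more. ∎

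**Lemma 5.** *There is $H_0>0$ such that every solution has $H>H_0$.*

*Proof.* For a solution, (7) and Lemma 2(b) give
$$\int_0^1\big[\cos(\theta(u,H)-\delta)+\cos(\theta(u,-H)+\delta)\big]\,du\le0 .$$
The mean of $\theta(u,\cdot)$ over its period $4H$ is affine in $u$. Since $F_0=0$, it is a constant $\bar\theta\in[-\delta,\delta]$.

If $H\to0$, interior gradient estimates give $\theta(u,\pm H)-\bar\theta\to0$ for $0<u<1$. The integral is then $2\cos\delta\cos\bar\theta+o(1)$, which is eventually positive. This is a contradiction. ∎

**Lemma 6.** *Let $\sigma$ be a step function on an interval, with values $\pm\delta$ and a finite, nonzero number of jumps. Let $\psi$ be locally integrable and tend to $0$ at both ends of the interval. Suppose $\sigma\psi$ is strictly increasing on each piece where $\sigma$ is constant. If a primitive $\Psi$ of $\psi$ vanishes at the jumps, then $\sigma\Psi<0$ at all other points, including finite endpoints.*

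*Proof.* Between consecutive jumps, $\sigma\Psi$ is strictly convex with zero boundary values. On the first piece $\sigma\psi>0$, and on the last piece $\sigma\psi<0$. ∎

If $|\theta|\le\delta$ in the strip, Hopf's lemma gives $\theta_R\varphi_t=\theta_R\theta_u>0$ on the right side away from the jumps. In that case $\sigma=\theta_R$ and $\psi=\sinh\varphi(1,\cdot)$ satisfy the monotonicity hypothesis.

## 4. Tall configurations

In this section all configurations are regular and admissible, $H\ge1$, and **either $k=2$ or $s_-=s_+$**. Then
$$m'=2\delta\,\mathbf 1_{\{\theta_R=\delta\}}+(\pi-2\delta)\,\mathbf 1_{\{t>s_+\}}\qquad\text{on }(s_0,H).\tag9$$
By (9) and the flip, $m\le0$ on $[-H,H]$, with its minimum at $s_0$.

Let $s_0\le T\le H-1$. On $[T,2H-T]$ put $f_R=\theta_R+\delta\ge0$ and $f_L=-\theta_L-\delta\ge0$. We claim that for $T+1\le t\le H$,
$$\begin{aligned}\varphi(1,t)={}&-\frac12\,\mathrm{p.v.}\!\int_T^{2H-T}\Big[f_R(\tau)\coth\frac{\pi(\tau-t)}2+f_L(\tau)\tanh\frac{\pi(\tau-t)}2\Big]d\tau\\&+O\big(\min(1,H-t)\,e^{-\pi(t-T)}\big).\end{aligned}\tag{10}$$

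To see this, consider the Schwarz integral for the strip,
$$\theta_1+i\varphi_1=\frac12\int_T^{2H-T}\Big[f_R(\tau)\tan\frac{\pi(w-i\tau)}2-f_L(\tau)\cot\frac{\pi(w-i\tau)}2\Big]d\tau .$$
Its real part is bounded, with boundary values $f_R$ and $-f_L$ on $[T,2H-T]$. The function $\varphi_1(1,t)$ is the main term of (10), and $\varphi_1=0$ on $t=H$ by symmetry.

The function $\theta+\delta-\theta_1$ is harmonic and uniformly bounded, and it vanishes on both sides for $T<t<2H-T$. Its Fourier sine series in $u$ shows that its gradient is $O(e^{-\pi(t-T)})$ for $T+1\le t\le H$. Integrating the Cauchy–Riemann equations down from $t=H$ proves (10).

**Lemma 7.** *Suppose $1\le j<N$, $s_0\le T\le t_j-1$, and $\theta_R=-\delta$ on $(T,t_j)$. Then*
$$\min(1,|m(T)|)\le Ce^{-\pi(t_j-T)}.$$

*Proof.* We have $\theta_R=\delta$ on $I_j$. Apply (10) at $t\in I_j$, and put $D=H-t$. The part of $f_R$ supported on $I_j$ contributes
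$$\omega(t)=\kappa\log\frac{\sinh(\pi(t-t_j)/2)}{\sinh(\pi(t_{j+1}-t)/2)},$$
which is odd about the midpoint of $I_j$.

The rest of $f_R$ is supported above $t$ and includes the part on $[H,2H-T]$. It contributes at most $-\frac12\int_T^Hf_R$.

Put $\eta=H-\max(T,s_+)$. The function $f_L$ equals $\pi-2\delta$ for $|\tau-H|<\eta$ and vanishes elsewhere. Pairing $\tau=H\pm v$, we find that it contributes
$$-(\pi-2\delta)\int_0^\eta\frac{\sinh\pi D}{\cosh\pi D+\cosh\pi v}\,dv\le-c\min(1,\eta)\min(1,D).$$
Since $|m(T)|=\int_T^Hf_R+(\pi-2\delta)\eta$, we obtain
$$\varphi(1,t)\le\omega(t)+\min(1,D)\big[Ce^{-\pi(t_j-T)}-c\min(1,|m(T)|)\big].$$
If the bracket were negative, then $F_j<\int_{I_j}\sinh\omega=0$, contrary to $F=0$. ∎

**Proposition 8.** *The function $m$ is uniformly bounded on $[-H,H]$. Consequently there is $H_1$ such that no regular admissible configuration with $s_-=s_+$ has $H\ge H_1$.*

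*Proof.* By (9) and the flip, a bound for $m$ bounds $H-s_+$ and $s_-+H$. So the second claim follows from the first.

Suppose $m(s_0)\to-\infty$ along a sequence. Then $H\pm s_0\to\infty$. Pass to a subsequence along which each $t_j-s_0$ converges in $[-\infty,\infty]$. By (5),
$$\int_I\sinh\varphi(1,t)\,dt\to-\infty\tag{11}$$
for intervals $I$ that stay in a bounded neighbourhood of $s_0$ and have length bounded away from $0$. Since $Y(t_j)=0$, all finite limits of the $t_j-s_0$ coincide.

We claim that, after a flip if necessary, there is $j<N$ such that $\theta_R=\delta$ on $I_j$, $t_j-s_0$ is bounded above, and $t_{j+1}-s_0\to\infty$.

*Case 1: the indices with finite limit are $p,\dots,q$.* By (11), $Y(t_p-1)>0>Y(t_q+1)$. By Lemma 2(b), $\theta_R=-\delta$ on $I_{p-1}$ and $\theta_R=\delta$ on $I_q$. Thus $\varepsilon_p=\varepsilon_q=-1$, and Lemma 3 forces $p=q$. Since $N\ge2$, we can arrange $p<N$ by a flip. Take $j=p$.

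*Case 2: no limit is finite.* Then $s_0$ lies in an interval $I_j$ whose endpoints both recede from it. After a flip, $\theta_R=\delta$ on $I_j$. If $j=N$, the flipped configurations contradict Lemma 7, applied with index $1$ and $T=s_0$. So $j<N$, and the claim is proved.

Now let $T=\max(t_j,s_0)$. Then $Y(T)\le0$ by Lemma 2(b). On $(T,t_{j+1})$, (9) gives $m(t)\le-2\delta(t_{j+1}-t)$. By (5), $\int_T^{t_{j+1}}e^{\varphi(1,t)}dt$ is bounded, while $\int_T^{T+1}e^{-\varphi(1,t)}dt\to\infty$. Hence $Y(t_{j+1})\to-\infty$. This contradicts $Y(t_{j+1})=0$. ∎

**Proposition 9.** *Let $k=2$. Consider a sequence with $H\to\infty$ along which each $t_j$ converges in $[-\infty,\infty]$. Put $p=1$ if $\varepsilon_1=1$, and $p=2$ otherwise. Put $q=N$ if $\varepsilon_N=1$, and $q=N-1$ otherwise.*

*Then $s_0\to0$. Exactly $t_p,\dots,t_q$ have finite limits, and these limits are distinct. Away from the limiting jump points, $G$ converges locally uniformly to a function $e^{\varphi_\infty-i\theta_\infty}$ of the form (1) with finitely many factors. It satisfies $|\theta_\infty|\le\delta$, and $(\varphi_\infty,\theta_\infty)\to(0,\mp\delta)$ exponentially as $t\to\pm\infty$.*

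*Proof.* By Proposition 8 and (9), $H-s_+$, $s_-+H$ and hence $s_0$ are bounded. The sets $\{s_0<t<H:\theta_R=\delta\}$ and $\{-H<t<s_0:\theta_R=-\delta\}$ also have bounded measure.

Therefore some $t_j$ has a finite limit. For now, let $p,\dots,q$ denote the indices with finite limit. Then $\theta_R=-\delta$ on $I_q$ and $\theta_R=\delta$ on $I_{p-1}$, so $\varepsilon_p=\varepsilon_q=1$.

*Step 1: convergence of $G$.* Put $T=\max(t_q,s_0)$, $T'=\min(t_{q+1},s_+)$ and $A=|m(T)|$. Then $T'-T\to\infty$, and $m=-A$ on $[T,T']$.

Suppose $A\ge A_0>0$ along a subsequence. By (6), there is a fixed $r$ such that $\varphi(1,t)\le-A_0/2$ on $[T+r,T'-r]$. By (5), $Y(T+r)$ is bounded. So $Y(T'-r)\to-\infty$, contradicting $Y>0$ on $I_q$.

Thus $A\to0$, and so $H-s_+\to0$. By the flip, $s_-+H\to0$, and hence $s_0\to0$. The function $m$ converges locally uniformly to a function that vanishes for large $|t|$. The statements about $G$ now follow from (1). The limiting left boundary value is $-\delta\operatorname{sign}t$.

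*Step 2: no collisions.* By (5), $Y$ converges locally uniformly. By Lemma 6, its limit vanishes only at jumps of the limiting $\theta_R$. So each maximal group of $t_j$ with a common finite limit has an odd number of members. By Lemma 3 it has one member.

*Step 3: $q\ge N-1$.* Suppose $q+1<N$, and put $L=t_{q+1}-T$. Lemma 7 gives $A\le Ce^{-\pi L}$, so $AL\to0$. For $T+1\le t<t_{q+1}$, (10) gives
$$|\varphi(1,t)|\le Ce^{-\pi(t-T)}+A\coth\frac{\pi(t_{q+1}-t)}2 .$$
Use this bound up to $t_{q+1}-\eta$, and use (5) on the remaining interval. For fixed $r\ge1$ and $0<\eta<1$ we get
$$\limsup\int_{T+r}^{t_{q+1}}|\sinh\varphi(1,t)|\,dt\le Ce^{-\pi r}+C\eta^{1-\kappa}.$$
It follows that
$$0=F_q\longrightarrow\int_{\lim t_q}^\infty\sinh\varphi_\infty(1,t)\,dt .$$
This integral is positive, because $\varphi_\infty(1,\cdot)$ decreases strictly to $0$ there. This is a contradiction.

So $q\in\{N-1,N\}$, and the condition $\varepsilon_q=1$ determines $q$. The flip determines $p$. ∎

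## 5. Solving the period problem

For even $N$ we use all regular configurations.

For $N=2n+1$ we use only the symmetric ones. The unknowns are then $H,t_{n+2},\dots,t_N,s_+$, and we keep only the functions $F_{n+1},\dots,F_{N-1},\Pi_+$. The other equations follow by symmetry. We continue to write $F$ and $\Pi$ for the retained functions. The arguments below apply to both cases.

For fixed $H$, let $\Delta$ be the open simplex of the $t$-variables and $S$ the closed simplex of the $s$-variables. Then $F$ has $\dim\Delta$ components and $\Pi$ has $\dim S$ components.

**Lemma 10.** *For $s_\pm=\pm H$, the map $F$ has a compact zero set in $\Delta$ and Brouwer degree $\pm1$.*

*Proof.* Here $|\theta|\le\delta$ and $\theta_L$ is odd. Put $Q(t)=-\int_t^H\theta_R$, so that $F_0=Q(-H)$. For $0\le\mu\le1$ define
$$\psi=(1-\mu)\sinh\varphi(1,\cdot)+\mu Q,\qquad F^\mu_0=F_0,\qquad F_j^\mu=\int_{I_j}\psi\quad(1\le j<N) .$$

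We show that the zero set in $\Delta\times[0,1]$ is compact. Consider a limit of zeros. The limiting $\theta_R$ has mean zero, so it has a jump. Lemma 6 applies to the limiting $\psi$ and its primitive $\Psi$ vanishing at $t_1$. Hence each of $t_1,\dots,t_N$ is a jump, and each maximal group $t_p=\dots=t_q=t^*$ has an odd number of members.

Suppose $p<q$. By Lemma 3, the mean of $\psi$ over the longest gap can vanish along the sequence only if $\mu\to1$ and $\varepsilon_pQ(t^*)\le0$ in the limit. But for $\mu=1$, the function $\varepsilon_p\Psi$ vanishes at $t^*$ and is positive and concave just to the right of $t^*$. So $\varepsilon_pQ(t^*)>0$, a contradiction. This proves compactness.

At $\mu=1$ we have $F^1_j=\frac12|I_j|\,(Q(t_j)+Q(t_{j+1}))$ for $j\ge1$. After dropping the positive factors $\frac12|I_j|$, the map is affine in the $t$-variables. Since $Q(t_{j+1})-Q(t_j)=-\varepsilon_j\delta(t_{j+1}-t_j)$ and $Q(H)=0$, its only zero in the whole affine space is given by
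$$2|I_0|=|I_1|=\dots=|I_{N-1}|=2|I_N|=2H/N .$$
So the affine map is invertible, and its zero lies in $\Delta$. ∎

**Lemma 11.** *For $H\ge H_1$, the map $(F,\Pi)$ has degree $\pm1$ on $\Delta\times\operatorname{int}S$.*

*Proof.* By Lemma 4, there is an open set $U\Subset\Delta$ containing the $t$-variables of all regular admissible configurations of height $H$. By Lemma 2(a) and compactness, there is $\eta\in(0,H)$ such that, at zeros of $F$ in $\overline U\times S$,
$$\pm s_\pm\ge H-\eta\ \Longrightarrow\ \Pi_\pm<0 .$$

Replace $\Pi_\pm$ by
$$(1-\mu)\Pi_\pm+\mu(H-\eta\mp s_\pm),\qquad0\le\mu\le1.$$
At a zero of the resulting homotopy in $\overline U\times S$, the implication above forces $\pm s_\pm\le H-\eta$, and then $\Pi_\pm\le0$. So the zero is admissible. Its $t$-variables lie in $U$, and $s_-<s_+$ by Proposition 8. Thus no zero lies on the boundary of $U\times S$.

At $\mu=1$ the degree is, up to sign, that of $F$ on $U$ with $s_\pm=\pm(H-\eta)$. Now decrease $\eta$ to $0$. All zeros in $\overline U$ remain admissible, so they stay in $U$. At $\eta=0$, all zeros in $\Delta$ are admissible and lie in $U$. Lemma 10 finishes the proof. ∎

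To obtain paths with true limits, we use two published results.

- The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal [DM]. Hence its definable sets have finitely many components, each definably path connected. Curve selection holds, and definable functions of one variable have one-sided limits in $[-\infty,\infty]$ [D].
- If $f(x,y)$ is globally subanalytic and integrable in $y$ for every $x$, then $\int f(x,y)\,dy$ is a polynomial in globally subanalytic functions and logarithms of positive ones ([CLR]; see also [CM, Theorem 1.3]). In particular, it is definable in $\mathbb R_{\mathrm{an},\exp}$.

**Lemma 12.** *The set $\mathcal Z$ of solutions is definable in $\mathbb R_{\mathrm{an},\exp}$.*

*Proof.* By Lemma 5 we may restrict to $H\ge H_0$. Use the coordinates $e^{\pi H},e^{\pi t_j},e^{\pi s_\pm},e^{\pi t}$ and $u$. On pieces defined by monomial inequalities, $e^{m(t)}$ is a monomial with rational exponents.

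On such pieces the product in (1) splits into finitely many products $\prod_{l\ge0}(1-\rho^l\xi)^{-c}$. Here $c\in\mathbb Q$, $\rho=e^{-4\pi H}$, $|\xi|\le1$, and $\xi$ is $\pm e^{\pm i\pi u}$ times a monomial. The factor with $l=0$ is semialgebraic in $\xi$. The remaining product is analytic near the compact set $|\xi|\le1$, $|\rho|\le e^{-4\pi H_0}$.

So the integrands defining $Y$ and (7) are globally subanalytic in these coordinates. The cited results apply. ∎

**Proposition 13.** *There is a continuous definable path of solutions, parametrised by $\lambda\in[0,1)$, such that $s_-=s_+$ at $\lambda=0$, $s_-<s_+$ for $\lambda>0$, and $H\to\infty$ as $\lambda\to1$.*

*Proof.* Let $\mathcal Z_0$ be the union of the components of $\mathcal Z$ that meet $\{s_-=s_+\}$. Both $\mathcal Z_0$ and $\mathcal Z\setminus\mathcal Z_0$ are closed in $\mathcal Z$, since there are finitely many components.

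By Lemmas 2(a) and 4, $\mathcal Z\setminus\mathcal Z_0$ lies in the interior of the parameter space and is compact over compact intervals of $H$. By homotopy invariance, its contribution to the degree of $(F,\Pi)$ is independent of $H$. By Lemma 5 this contribution is zero.

Lemma 11 therefore shows that $\mathcal Z_0$ contains solutions of every height $H\ge H_1$. So one of its components is unbounded. Curve selection and path connectedness give a definable path in this component from $\{s_-=s_+\}$ to $H=\infty$. Start the path at the last time at which $s_-=s_+$. This time exists by Proposition 8. ∎

## 6. The complete surfaces

We use the whole path for $k=2,3$, and only $\lambda=0$ for $k\ge4$.

### 6.1 Reflection and genus

For a solution, all edges with the same label $\nu$ are mapped into one vertical plane $\langle Z,\nu\rangle=a_\nu$. For $\nu=e^{\pm i\delta}$ this follows from (3) and $\Pi_\pm=0$, with $a_\nu=0$. Each other label occurs at most once.

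Let $K$ be the intersection of the half-planes $\langle Z,\nu\rangle\le a_\nu$ over the labels that occur. For $\lambda=0$ it is a wedge of angle $\pi/k$. For $\lambda>0$ it is a rectangle if $k=2$ and an equilateral triangle if $k=3$. By Lemmas 1 and 2,
$$Z(R)\subset K,\qquad\text{and}\qquad\langle Z(w),\nu\rangle=a_\nu\iff w\text{ lies on a }\nu\text{-edge}.\tag{12}$$

By (2), $X(R)$ meets the faces of the prism $K\times[-H,H]$ orthogonally. Let $W$ be the group generated by reflections in these faces, and let $\Lambda$ be its translation subgroup. Gluing the $W$-images of $X(R)$ along corresponding boundary arcs gives a surface $M_\lambda$.

A jump point $z$ where $Z$ is finite is mapped over a vertex of $K$, and $|c_z|=1-1/k$. In the coordinate $\xi=(w-z)^{1/k}$, the forms $G^{\pm1}dw$ are holomorphic and have no common zero. So the $2k$ copies around $z$ form a regular disc.

At the removed point for $\lambda=0$, the form $G^{-1}dw$ has a double pole without residue in $\xi$, the form $G\,dw$ is holomorphic, and $t$ is bounded. This is an embedded planar end.

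Thus $M_\lambda$ is a connected, properly immersed minimal surface. The closed prism meets each $W$-orbit once. By (12), **$M_\lambda$ is embedded if and only if $X$ is injective on $R$**.

The group $\Lambda$ preserves the orientation of $M_\lambda$. Each jump point of height in $(-H,H)$ gives two points of the compactification of $M_\lambda/\Lambda$. These points are exactly the zeros of the holomorphic form $\partial t$, and each has order $k-1$. Hence the genus $g$ satisfies
$$2g-2=\begin{cases}2(N+3)&k=2,\ \lambda>0,\\4(N+2)&k=3,\ \lambda>0,\\2(k-1)(N+1)&\lambda=0.\end{cases}$$
These are the genera stated in the theorems.

For $\lambda>0$, $\Lambda$ is the full translation group. Indeed, the points with vertical normal lie on the vertical lines over the $W$-images of the vertices of $K$. The lines coming from the vertex $0$ form one $\Lambda$-orbit and carry $2N\ge4$ such points per period $4H$. The other lines carry two. So any translation symmetry is vertical modulo $\Lambda$. It must preserve both sets $\{s_\pm,2H-s_\pm\}$ modulo $4H$. A nontrivial shift would force $s_+=s_-=0$, which is false.

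### 6.2 The limit $\lambda\to0$

Let $k\in\{2,3\}$, and let $z$ be the removed point at $\lambda=0$. Away from $z$ the immersions converge smoothly by (1), using the coordinates $\xi$ at the right jump points.

Let $D_r$ be the half-disc of small radius $r$ about $z$. For small $\lambda$, (1) gives $|G|\le Cr^{1+1/k}<1$ on $D_r$. On its diameter, $\partial_t\operatorname{Re}Z=\sinh\varphi\sin\theta_L$. This is nonpositive below $s_0$ and nonnegative above $s_0$. So the harmonic function $\operatorname{Re}Z$ attains its maximum over $D_r$ on the semicircle. By (8),
$$\operatorname{Re}Z\le-c\,r^{-1/k}\quad\text{on }D_r$$
for all sufficiently small $\lambda$, with $c>0$ independent of $r$.

Given a ball, we may therefore choose $r$ so that $X(D_r)$ avoids it for small $\lambda$. The sides of $K$ not containing $0$ also recede to infinity, since they join images of left jump points. Hence $M_\lambda\to M_0$.

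### 6.3 The limit $\lambda\to1$

Let $k=2$. The definable functions $t_j(\lambda)$ have limits in $[-\infty,\infty]$. So Proposition 9 gives a single limit $X_\infty$, defined on the whole strip.

The rectangles $K$ converge, because their opposite vertices $0$ and $Z(is_0)$ do. The limit piece lies over the limit rectangle, and the local argument of Lemma 1 gives (12) for it. Since $|\theta_\infty|\le\pi/4$, $\operatorname{Re}Z_\infty$ increases strictly along each level $t=\mathrm{const}$. So $X_\infty$ is injective. As the height coordinate is $t$, the surfaces $M_\lambda$ converge to the properly embedded doubly periodic surface generated by $X_\infty$.

Its quotient consists of four copies of the strip. The asymptotics in Proposition 9 give two upper Scherk ends in the direction $e^{-i\pi/4}$ and two lower ones in the direction $e^{i\pi/4}$.

The form $\partial t$ has four simple poles and $q-p+2$ simple zeros. So the genus is $(q-p)/2$, which is the value in Theorem 1(d). When it is zero, the limit is Scherk's surface, since Scherk's surfaces are the only embedded doubly periodic examples of genus zero [LM].

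### 6.4 Embeddedness

**Odd $N$.** The configuration is symmetric, so $\theta=0$ on $t=0$ and $Z(u,-t)=\overline{Z(u,t)}$. Thus the level $t=0$ is mapped injectively into the real axis, and $K$ is symmetric about that axis. For $k=2$ and $\lambda>0$, $K$ is therefore a square and this level is its diagonal.

On the upper half of $R$, the maximum principle gives $\delta-\pi<\theta<\delta$ for $0<u<1$. By (2), $\langle Z,e^{i(\delta-\pi/2)}\rangle$ increases strictly along each level there. By symmetry, all levels are mapped injectively. So $X$ is injective.

**Even $N$, $k=2$.** First take $\lambda$ close to $1$. By Proposition 9, there is a fixed large $T$ such that $\theta(\cdot,\pm T)$ is uniformly close to $\mp\delta$. For $0<u<1$, the maximum principle gives
$$\theta\in(\delta-\pi,\delta)\ \text{ if }t\ge T,\qquad |\theta|<\tfrac\pi2\ \text{ if }|t|\le T,\qquad\theta\in(-\delta,\pi-\delta)\ \text{ if }t\le-T .$$
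Again every level is strictly monotone in some direction, so $X$ is injective.

We now use the standard continuity argument (compare [M]). The set of $\lambda\in(0,1)$ for which $X$ is injective is open. This holds because $R$ is compact and the local immersions of §6.1 vary continuously in $C^1$.

Let $\lambda\in[0,1)$ be a limit of such parameters. Two distinct local minimal sheets that meet must intersect transversally somewhere, and such an intersection would persist for nearby parameters. So any two sheets of $M_\lambda$ that meet coincide. Hence $M_\lambda$ is a covering of an embedded surface. By (12), the point $X(1+it_1)$ has exactly one preimage, so the covering has one sheet. Thus $M_\lambda$ is embedded for all $\lambda\in[0,1)$.

### 6.5 The two signs

Let $N$ be odd and $\lambda=0$. The planes midway between consecutive ends are the $W$-images of $t=\pm H$. The top side of $R$ is mapped to an arc that joins the two walls of the wedge if $\varepsilon=1$, and joins one wall to itself if $\varepsilon=-1$. The same holds for the bottom side.

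So each such plane meets $M_0$ in one closed curve if $\varepsilon=1$, and in $k$ closed curves if $\varepsilon=-1$. The two surfaces are therefore not similar. This completes the proofs of Theorems 1 and 2. ∎

## 7. The case $N=3$

Map the upper half of $R$ conformally onto the upper half of the unit $\zeta$-disc, sending $0,\,1+iH,\,iH$ to $0,1,-1$. Let $a,b,-x$ be the images of $1,\,1+it_3,\,is_+$. Put $B_c=(\zeta-c)/(1-c\zeta)$. Then $dw$ is a constant multiple of $d\zeta/\sqrt{\zeta(a-\zeta)(1-a\zeta)}$. Comparing zeros, poles and boundary values gives
$$G^4=\pm\zeta\,B_{-x}^2\,B_a^{\varepsilon}B_b^{-2\varepsilon}\quad(k=2),\qquad G^{2k}=\pm\zeta^{k+1}\big(B_aB_b^{-2}\big)^{\varepsilon(k-1)}\quad(\lambda=0).$$

For $\varepsilon=-1$ these are, up to a rotation, the data of [SR1, (1)] and the Hoffman–Wohlgemuth data [SR2, case viii]. For $k=2$, four copies of $X(R)$ around the vertical axis form the fundamental piece of [SR1]. For $k=3$, Theorem 2 shows that a Hoffman–Wohlgemuth surface of genus 9 is also a limit of embedded triply periodic surfaces.

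For $\varepsilon=+1$ and $\lambda=0$ these are the data of case v of [SR2], whose period problem is declared unsolvable there. Our theorems show that it is solvable.

Here is a brief cross-check for $k=2$, which is not used in the proofs above. With $\Omega=|\zeta(a-\zeta)(1-a\zeta)|^{-1/2}d\zeta$, the two period conditions are
$$P_1=\int_a^b\big(|G|-|G|^{-1}\big)\Omega=0,\qquad P_2=\mathrm{f.p.}\!\int_0^a\big(|G|+|G|^{-1}\big)\Omega=0,$$
where f.p. denotes Hadamard's finite part at $0$.

- For each $a$, $P_1$ is positive for $b$ near $a$ and negative for $b$ near $1$.
- As $a\to1$, $P_2\to+\infty$ uniformly in $b$.
- As $a\to0$, the equation $P_1=0$ forces $b/a\to1$. Then $a^{1/2}P_2$ tends to the value $\mathrm B(-\frac14,\frac34)<0$ of Euler's beta function.

So $P_2$ changes sign on a connected set of zeros of $P_1$.
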